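\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\pre}{\mathtt{pre}}
\newcommand{\post}{\mathtt{post}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\title{\bf Bridge Functions in Short Panels:\\ From Linear to Nonparametric Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

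\begin{abstract}
We study average causal effects in panel data when each period's outcome is an unknown analytic function of $r$ unmeasured confounders, plus noise of unknown distribution. This factor model has infinite rank. Existing $\sqrt N$-consistent methods for it either let the number of periods grow or assume that bridge functions exist. We prove that bridge functions do exist, for almost all such models, once there are $2r+1$ pre-treatment periods. With as many post-treatment periods and analytic treatment odds, a regularized GMM estimator is $\sqrt N$-consistent and yields asymptotically valid confidence intervals. The pre-treatment threshold is sharp. With at most $2r$ such periods and Gaussian noise, almost no model admits a bridge function or a $\sqrt N$ minimax rate, even if the functions are known. When the functions are entire of finite order and selection is restricted only by overlap, the minimax rate jumps at the threshold, from slower than every power of $N$ to $N^{-1/2+o(1)}$.
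\end{abstract}

\section{Introduction}\label{sec:intro}

Repeated observations on the same units can stand in for confounders that were never measured. Difference-in-differences does this for an additive unit effect. \citet{IKM} showed that the idea extends to a linear factor model with $r$ confounders. There, $r$ pre-treatment and $r$ post-treatment periods suffice for $\sqrt N$-consistent inference. Their tool is a \emph{bridge function}: a transformation of the pre-treatment outcomes whose mean, given the confounders, equals that of the counterfactual outcome.

Linearity in an unobserved variable is hard to defend, and without it the picture changes. Even a single confounder can then generate infinitely many linear factors. A bridge function must solve an integral equation that is severely ill-posed when the noise is Gaussian. The literature has therefore either returned to long panels or taken the solvability of this equation as an assumption. Two basic questions remain. Do nonparametric factor models have bridge functions? If so, how many periods are needed?

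In this paper, we answer both questions for models with analytic links. The answer depends only on the number of confounders. With $T_0\ge 2r+1$ pre-treatment periods, almost every model has a bridge function with moments of all orders, for every noise distribution with exponential tails. With $T_0\le 2r$ and Gaussian noise, almost no model has one. Here ``almost every'' refers to a class of Gaussian measures on the links, such as power series with independent Gaussian coefficients.

The same threshold governs estimation. Suppose that there are at least $2r+1$ periods on each side of the treatment date. Then regularized GMM gives $\sqrt N$-consistent inference when the treatment odds are analytic. For entire links of finite order, it attains the rate $N^{-1/2+o(1)}$ with no smoothness of the odds at all. It needs no knowledge of $r$, the links, or the noise distribution. With $T_0\le 2r$ and Gaussian noise, the first guarantee is impossible, and the second deteriorates to a rate slower than every power of $N$.

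The threshold has a geometric source. Gaussian smoothing turns every square-integrable function into an entire one. A bridge equation that holds at real values of the confounders must therefore hold at complex values too. The pre-treatment means trace out an $r$-dimensional complex surface in $\C^{T_0}$, and its self-intersections obstruct the equation. We show that these typically occur if and only if $T_0\le 2r$. We then show that, above the threshold, the surface stays far enough from itself for a bridge function to be constructed.

Section~\ref{sec:setup} sets up the model, works through an example, and reviews earlier approaches. Section~\ref{sec:id} proves existence and identification. Section~\ref{sec:est} gives the estimators and the lower bounds. Section~\ref{sec:discuss} discusses extensions and limitations, and Section~\ref{sec:conclusion} concludes. All proofs are in the appendix.

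\section{Problem Setup}\label{sec:setup}

We use the design of \citet{IKM}. There are $N$ i.i.d.\ units, observed in periods $t=-T_0,\dots,T_1$, with $T_0$ and $T_1$ fixed. Units with $A=1$ are treated from period $0$ onward, and units with $A=0$ are never treated. The observed outcome $Y_t$ is $Y_t(1)$ if $A=1$ and $t\ge0$, and $Y_t(0)$ otherwise. The subscripts $\pre$ and $\post$ collect the periods $t<0$ and $t>0$. The average effect on the treated is $\E[Y_0\mid A=1]-\gamma^*$, so our target is
\[
\gamma^*=\E[Y_0(0)\mid A=1].
\]

\begin{assumption}[Nonlinear Factor Model]\label{as:model}
For every $t$,
\[
Y_t(0)=f_t(U)+\epsilon_t .
\]
The links $f_t$ belong to the class $\cF$ of analytic functions on $\Omega$ defined below. The confounder $U$ takes values in a compact subset of $\Omega\cap\R^r$. The three vectors $(U,A)$, $(\epsilon_\pre,\epsilon_0)$ and $\epsilon_\post$ are mutually independent. Each $\epsilon_t$ has mean zero, and $\E e^{c|\epsilon_t|}<\infty$ for some $c>0$.
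\end{assumption}

\begin{assumption}[Positivity]\label{as:pos}
Almost surely, $0<\PP(A=1\mid U)<1$.
\end{assumption}

The errors may be arbitrarily dependent within each of the two blocks. We write $F_\pre=(f_t)_{t<0}$ and $F_\post=(f_t)_{t>0}$, and denote the treatment odds by $\omega(U)=\PP(A=1\mid U)/\PP(A=0\mid U)$.

Analytic functions are graded by their complex domain and their growth on it. We call a function $g$ \emph{real} if $g(\bar z)=\overline{g(z)}$.

\begin{definition}[Link Class]\label{def:scale}
A \emph{scale} consists of an open convex set $\Omega\subseteq\C^r$ and a convex function $\phi:\Omega\to[2,\infty)$, both invariant under conjugation. We require that, for some $\kappa\ge1$ and all $z\in\Omega$,
\[
|z|\le\phi(z)^\kappa,\qquad \B(z,\phi(z)^{-\kappa})\subseteq\Omega,\qquad |\phi-\phi(z)|\le1\text{ on this ball}.
\]
The class $\cF$ consists of the real holomorphic $f$ on $\Omega$ with $|f|\le\phi^Ce^{\phi}$ for some $C$. The larger class $\cG$ consists of the real holomorphic $g$ with $\|g\|_\cG=\sup_\Omega|g|\exp(-e^{\phi/4})<\infty$.
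\end{definition}

One example is $\Omega=\C^r$ with $\phi=2+|z|^s$ and $s\ge1$. Every real entire function of finite order lies in such a class $\cF$. Another is a bounded $\Omega$ with $\phi=2+1/\dist(z,\partial\Omega)$. Every function that is real-analytic near a compact convex set lies in such a class. We fix an arbitrary scale throughout.

An infinite-dimensional space has no Lebesgue measure. We define null sets by Gaussian perturbation, following the notion of prevalence of \citet{HSY}.

\begin{definition}[Almost All Links]\label{def:ae}
A \emph{probe} is a sequence $(e_j)$ of real holomorphic functions on $\Omega$ such that, for some $C$:
\begin{enumerate}
\item[(i)] $\sum_j|e_j|^2\le\phi^Ce^{2\phi}$;
\item[(ii)] every real holomorphic $g$ with $|g(z)|\le(1+|z|)^3e^{\phi(z)}$ equals $\sum_jc_je_j$ for real $c_j$ with $\sum_jc_j^2\le C$.
\end{enumerate}
A property holds for \emph{almost all links} if, for every probe and all $f_t^\circ\in\cF$, it holds with probability one for
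\begin{equation}\label{eq:random}
f_t=f_t^\circ+\sum_jV_{t,j}\,e_j,\qquad V_{t,j}\text{ i.i.d. }\mathcal N(0,1).
\end{equation}
\end{definition}

Every scale has a probe, and any positive multiple of a probe is a probe. The leading example is
\begin{equation}\label{eq:series}
Y_t(0)=\sum_{\beta\in\mathbb N^r}V_{t,\beta}\frac{U^\beta}{\sqrt{\beta!}}+\epsilon_t ,
\end{equation}
in which the links are independent Gaussian processes with covariance $e^{u^\top u'}$ (see Appendix~\ref{app:probe}). Keeping only the terms with $|\beta|\le1$ gives a linear factor model with time effects. The randomness in \eqref{eq:random} serves only to define null sets. In all sampling statements the links are fixed.

\paragraph{Notation.} We write $|\cdot|$ for the Euclidean norm, $\B(z,\rho)$ for an open ball, and $\jb y=(1+|y|^2)^{1/2}$. For a multi-index $\beta$, $|\beta|$ is its degree. The norm $\|\cdot\|$ is the $\ell^2$ or operator norm. Constants $C,c>0$ may change from line to line.

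\subsection{Special Example: Polynomial Links}\label{sec:example}

Let $r=1$, let $U$ have a density, and let the errors be independent standard normal. Take
\[
f_0(u)=u,\qquad f_{-1}(u)=u^2,\qquad f_{-2}(u)=u^3+u .
\]
These two pre-treatment periods look informative, since $f_{-2}$ is strictly increasing. Yet no square-integrable $h$ satisfies $\E[h(Y_\pre)\mid U]=f_0(U)$. Indeed, $G(y)=\E h(y+\epsilon_\pre)$ would be entire, so $G(u^2,u^3+u)=u$ would hold for all complex $u$. Setting $u=i$ and $u=-i$ gives $G(-1,0)=i$ and $G(-1,0)=-i$.

Now add a third period with $f_{-3}(u)=u^5$, which separates $i$ from $-i$. Then
\[
h(Y_\pre)=Y_{-2}-Y_{-1}Y_{-2}+Y_{-3}
\]
has conditional mean exactly $U$. We will show that both halves of this example are typical.

\subsection{Existing Approaches and Their Limitations}\label{sec:previous}

\paragraph{Long Panels.} \citet{Feng}, \citet{DHZ} and \citet{AI} study nonparametric factor models, and compare units through long outcome histories. They need much less smoothness than we do. Their arguments require the number of periods to diverge, so that the noise in each history averages out.

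\paragraph{Assumed Bridge Functions.} \citet{Freyberger} and \citet{Ishimaru} study identification in short nonlinear panels under completeness conditions. The negative control literature \citep{MGT,Deaner,Cui} also needs only finitely many proxies. \citet{KMU} and \citet{Bennett22,Bennett23} give $\sqrt N$ results there without uniqueness of the bridge functions. Their existence, however, is assumed, verified in special families such as Gaussian or categorical models, or derived from Picard's criterion. That criterion restates solvability in terms of an unknown singular system. It does not say which factor models satisfy it.

\paragraph{Errors in Variables.} Polynomials and suitable entire functions of a normal mean can be estimated without bias \citep{Stefanski}. Root-$N$ estimators are known for parametric regressions on a mismeasured covariate \citep{HNIP,Taupin,Schennach}. These works measure the latent variable through a known link. In our model all links are unknown and nonlinear. The main difficulty is to show that $f_0$ is a suitable entire function of the other links at all.

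\paragraph{Summary.} To our knowledge, no earlier result derives the existence of bridge functions for a nonparametric class of factor models with Gaussian noise, or determines how many periods it requires.

\section{Identification via Bridge Functions}\label{sec:id}

\begin{definition}[Bridge Functions]
A square-integrable $h(Y_\pre)$ is an \emph{outcome bridge} if $\E[h(Y_\pre)\mid U]=f_0(U)$. A square-integrable $q(Y_\post(0))$ is a \emph{treatment bridge} if $\E[q(Y_\post(0))\mid U]=\omega(U)$.
\end{definition}

Since $Y_\pre\perp A\mid U$, every outcome bridge satisfies $\gamma^*=\E[h(Y_\pre)\mid A=1]$. In the linear model, existence follows from a rank condition. The following condition takes its place.

\begin{definition}[Stable Embedding]
A map $F\in\cF^T$ with $T>r$ is a \emph{stable embedding} if, for some $C$,
\begin{equation}\label{eq:stable}
|F(z)-F(w)|\ge\phi(z)^{-C}e^{\phi(z)}|z-w|\qquad\text{for all }z,w\in\Omega .
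\end{equation}
\end{definition}

Thus $F$ separates complex points by nearly as much as its size allows. Our first lemma determines when this is typical.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item[(a)] If $T\ge2r+1$, almost every $F\in\cF^T$ is a stable embedding.
\item[(b)] If $T\le2r$, then for almost every $(F,f_0)\in\cF^T\times\cF$ there is a functional $\lambda$ with $\lambda(F)=0$ and $\lambda(f_0)\ne0$. It has the form $\lambda(g)=g(z)-g(w)$ or $\lambda(g)=Dg(z)v$, with $z,w\in\Omega$ and $v\in\C^r$.
\end{enumerate}
\end{lemma}

The number $2r+1$ comes from counting dimensions: $F(z)=F(w)$ imposes $T$ equations on $2r$ unknowns. The count alone proves neither part. Part (a) needs a separation bound that holds uniformly over a noncompact domain. Part (b) needs a transcendental system actually to have a solution.

The next lemma writes functions of the confounders as slowly growing entire functions of the links. Let $\Lambda(y)=\log(e^2+|y|^2)$.

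\begin{lemma}\label{lem:extend}
Let $F\in\cF^T$ be a stable embedding, and let $\Theta(y)$ be either $0$ or $\jb y^{1/3}$. There is a constant $C$ with the following property. Every real holomorphic $g$ on $\Omega$ with $|g|\le\jb F^2e^{\Theta(F)}$ equals $G\circ F$ for a real entire function $G$ on $\C^T$ with
\[
|G|\le\exp(C\Theta+\Lambda^C).
\]
\end{lemma}

The growth bound is what matters statistically. It makes the Taylor coefficients of $G$ decay so fast that the noise can be removed term by term. The resulting bridge functions are linear in two known sequences of features,
\begin{equation}\label{eq:features}
W=\big(a_{|\beta|}Y_\pre^\beta\big)_{\beta\in\mathbb N^{T_0}},\qquad
Z=\big((|\beta|!)^{-2}\,Y_\post(0)^\beta\big)_{\beta\in\mathbb N^{T_1}},
\end{equation}
where $a_k=e^{-kw_k}$ and $w_k=e^{\sqrt{\log(k+1)}}$. The norms $\|W\|$ and $\|Z\|$ have moments of all orders (Lemma~\ref{lem:deconv}). Define the observable moments
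\[
K=\E[(1-A)ZW^\top],\qquad b=\E[(1-A)ZY_0],\qquad \mu=\E[AW].
\]

\begin{theorem}\label{thm:bridge}
Let Assumptions~\ref{as:model} and~\ref{as:pos} hold.
\begin{enumerate}
\item[(a)] If $F_\pre$ is a stable embedding, then $\theta^{*\top}W$ is an outcome bridge for some $\theta^*\in\ell^2$.
\item[(b)] If $F_\post$ is a stable embedding, then every $g\in\cG$ has an $\alpha_g\in\ell^2$ with $\E[\alpha_g^\top Z\mid U]=g(U)$ and $\|\alpha_g\|\le C\|g\|_\cG$. In particular, a treatment bridge exists if $\omega\in\cG$.
\item[(c)] If both are stable embeddings, then for $\theta\in\ell^2$, $\theta^\top W$ is an outcome bridge if and only if $K\theta=b$. Hence $\gamma^*$ is identified.
\end{enumerate}
These hypotheses hold for almost all links if $T_0,T_1\ge2r+1$. Conversely:
\begin{enumerate}
\item[(d)] If $T_0\le2r$, the errors are independent standard normal, and $U$ has a density, then for almost all links no outcome bridge exists.
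\end{enumerate}
\end{theorem}

The exceptional set of links does not depend on the law of $(U,A,\epsilon)$. Parts (a)--(c) assume no completeness condition. They allow $U$ to be discrete, continuous or singular.

\section{Regularized GMM Estimation}\label{sec:est}

The equation $K\theta=b$ is ill-posed and may have many solutions. Following \citet{IKM}, we regularize it. Let $N=2n$, and let $\hat\E_1$ and $\hat\E_2$ denote averages over the two halves of the sample. Compute $\hat K,\hat b,\hat\mu$ from the first half, and set
\begin{equation}\label{eq:gmm}
\hat\theta=\arg\min_{\theta\in\ell^2}\|\hat K\theta-\hat b\|^2+\frac{\|\theta\|^2}{n},\qquad
\hat\alpha=\arg\min_{\alpha\in\ell^2}\|\hat K^\top\alpha-\hat\mu\|^2+\frac{\|\alpha\|^2}{\sqrt n}.
\end{equation}
Both problems reduce to $n\times n$ linear systems in the Gram matrices of the features. Define the doubly robust score
\[
\psi(\gamma)=A(\hat\theta^\top W-\gamma)+(1-A)\,\hat\alpha^\top Z\,(Y_0-\hat\theta^\top W).
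\]
Let $\hat\gamma$ solve $\hat\E_2\psi(\hat\gamma)=0$, and let $\hat\sigma^2=\hat\E_2[\psi(\hat\gamma)^2]/(\hat\E_2A)^2$.

\begin{theorem}\label{thm:rootn}
Let $T_0,T_1\ge2r+1$. For almost all links, the following holds whenever Assumptions~\ref{as:model} and~\ref{as:pos} hold and $\omega\in\cG$:
\[
\hat\gamma-\gamma^*=O_p(N^{-1/2}).
\]
For fixed links and error law, this is uniform over laws of $(U,A)$ with $U$ in a fixed compact set and with $\|\omega\|_\cG$ and $1/\PP(A=1)$ bounded. If also $\E\Var(\epsilon_0\mid\epsilon_\pre)>0$, then at each such law
\[
\sqrt n\,(\hat\gamma-\gamma^*)/\hat\sigma\ \xrightarrow{d}\ \mathcal N(0,1).
\]
\end{theorem}

The usual Wald interval is therefore asymptotically valid. The condition $\omega\in\cG$ holds, for example, under any logistic selection model with a polynomial index. The two penalties in \eqref{eq:gmm} have different roles. The smaller one makes $K\hat\theta-b$ of order $N^{-1/2}$. The larger one makes $\hat\alpha$ converge to the minimal solution of $K^\top\alpha=\mu$. Pairing a weak-norm rate with strong-norm convergence in this way follows \citet{Bennett23}.

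For entire links, we can drop all smoothness of the selection mechanism at a subpolynomial cost. Let $\hat\gamma_{\rm pl}=\hat\mu^\top\hat\theta/\hat\E_1A$ be the plug-in estimator.

\begin{theorem}\label{thm:any}
Let $\Omega=\C^r$, let $\phi$ grow at most polynomially, and let $T_0,T_1\ge2r+1$. Suppose that Assumptions~\ref{as:model} and~\ref{as:pos} hold, and that the law of $U$ given $A=0$ dominates a positive multiple of Lebesgue measure on some ball. Then for almost all links and every $\eta>0$,
\[
\hat\gamma_{\rm pl}-\gamma^*=O_p(N^{-1/2+\eta}).
\]
The bound is uniform over laws of $U$ given $A=1$, with everything else held fixed.
\end{theorem}

We now show that no estimator achieves either rate with fewer pre-treatment periods. Fix the links, and let $\nu$ be the uniform law on a closed ball in $\Omega\cap\R^r$. Let $\cP$ contain the laws with independent standard normal errors, $Y_t(1)=0$, $\PP(A=1)=1/2$, and
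\[
U\mid A=0\ \sim\ \nu,\qquad U\mid A=1\ \sim\ \omega\,d\nu,\qquad 1/2\le\omega\le3/2 .
\]
Let $\cP_{\rm an}\subset\cP$ impose $\|\omega\|_\cG\le1$ as well. In these models only $\omega$ is unknown.

\begin{theorem}\label{thm:lower}
Let $T_0\le2r$, and let $T_1$ be arbitrary. For almost all links:
\begin{enumerate}
\item[(a)] For every $M>0$,
\[
\liminf_{N\to\infty}\ \inf_{\tilde\gamma}\ \sup_{\cP_{\rm an}}\ \PP\big(|\tilde\gamma-\gamma^*|\ge MN^{-1/2}\big)\ge1/4 .
\]
\item[(b)] If $\Omega=\C^r$, then for every $\eta>0$,
\[
\liminf_{N\to\infty}\ \inf_{\tilde\gamma}\ \sup_{\cP}\ \PP\big(|\tilde\gamma-\gamma^*|\ge N^{-\eta}\big)\ge1/4 .
\]
\end{enumerate}
The infima are over all estimators, including those that know the links.
\end{theorem}

The rates in Theorems~\ref{thm:rootn} and~\ref{thm:any} are uniform over $\cP_{\rm an}$ and $\cP$, respectively, so the upper and lower bounds concern the same models. For the power series model \eqref{eq:series}, the minimax rates are almost surely as follows when $T_1\ge2r+1$.
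\begin{center}
\begin{tabular}{lcc}
\hline
Selection & $T_0\le2r$ & $T_0\ge2r+1$\\
\hline
Analytic ($\cP_{\rm an}$) & slower than $N^{-1/2}$ & $N^{-1/2}$\\
Overlap only ($\cP$) & slower than every $N^{-\eta}$ & $N^{-1/2+o(1)}$\\
\hline
\end{tabular}
\end{center}

\section{Discussions}\label{sec:discuss}

\paragraph{Covariates.} If the links and the odds also depend analytically on bounded covariates $X\in\R^d$, we may treat $(U,X)$ as the confounder. Theorems~\ref{thm:bridge}(a)--(c) and~\ref{thm:rootn} then apply with $r+d$ in place of $r$.

\paragraph{Count Outcomes.} Additive noise enters the existence proof only through Lemma~\ref{lem:deconv}. Suppose instead that, given $(U,A)$, the outcomes are independent Poisson variables with means $f_t(U)>0$. The falling factorial of degree $m$ is then unbiased for $f_t(U)^m$. Its generating function $(1+s)^y$ shows that its coefficient on $y^k$ is at most $2^mm!/k!$ in absolute value. This is the bound used in that lemma, so Theorem~\ref{thm:bridge}(a)--(c) continues to hold.

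\paragraph{Scope.} The threshold describes almost all links, not all of them. Linear links form a null set, and need only $r$ pre-treatment periods. Definition~\ref{def:ae} gives all periods a comparable degree of analyticity, and it does not cover stationary Gaussian processes such as the squared-exponential one. We do not claim that $2r+1$ post-treatment periods are necessary. Our constants depend on the links and may be large. Finally, the coverage statement in Theorem~\ref{thm:rootn} is pointwise; \citet{GR} describe obstacles to locally uniform Wald inference with nonunique bridge functions.

\paragraph{Connections to Negative Controls.} Our proofs do not use the order of time. They apply to any two blocks of proxies that satisfy Assumption~\ref{as:model}. A common guideline asks for at least as many proxies in each block as there are confounders \citep{Deaner}. For the existence of an outcome bridge in typical analytic models with Gaussian noise, the correct count is $2r+1$.

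\paragraph{Connections to Embedding Theory.} The dimension $2r+1$ is that of Whitney's theorem, of its prevalent version \citep{SYC}, and of the Remmert--Bishop--Narasimhan theorem for Stein manifolds \citep[see][]{Forstneric}. Without a growth bound, Lemma~\ref{lem:extend} is Cartan's extension theorem. We prove the bound by H\"ormander's $\bar\partial$ method with a singular weight. This is an established approach to extension problems; see \citet{BT}, \citet{Demailly} and \citet{OSV}. Lemma~\ref{lem:generic} supplies the geometric control that lets us apply it to factor models.

\section{Conclusions}\label{sec:conclusion}

The fixed-$T$ approach of \citet{IKM} does not depend on linearity or on finite rank. In almost every analytic factor model, $2r+1$ periods on each side of the treatment date yield bridge functions and, with analytic odds, $\sqrt N$-consistent inference. With one pre-treatment period fewer, both fail under Gaussian noise. Nonlinearity thus raises the required number of pre-treatment periods from $r$ to $2r+1$.

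\appendix

\section{More Details on Scales and Probes}\label{app:probe}

By Definition~\ref{def:scale}, the sets $\Omega_L=\{\phi\le L\}$ are compact and convex, and $|z|\le L^\kappa$ on $\Omega_L$. Convexity gives $|\phi(w)-\phi(z)|\le\phi(z)^\kappa|w-z|$ on $\B(z,\phi(z)^{-\kappa})$. By Cauchy's estimates, a holomorphic function bounded by $M$ on $\Omega_{L+1}$ has derivatives of order at most three bounded by $L^CM$ on $\Omega_L$. Since $\phi\ge2$, constant factors can be absorbed into powers of $\phi$ or $L$.

\paragraph{Existence of probes.} Consider the real Hilbert space of real holomorphic $g$ with squared norm $\int_\Omega|g|^2e^{-2\phi}(1+|z|)^{-2r-7}<\infty$. By the mean value inequality, evaluation at $z$ has norm at most $\phi(z)^Ce^{\phi(z)}$. Any orthonormal basis therefore satisfies (i) of Definition~\ref{def:ae}. It satisfies (ii) because $(1+|z|)^{-2r-1}$ is integrable.

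\paragraph{The power series model.} Let $\Omega=\C^r$, $k=r+2$, and
\[
\phi(z)=2+|z|^2/2-k\log\{1+|z|^2/(2k)\}.
\]
The radial derivative $s^3/(2k+s^2)$ is nonnegative and increasing, so $\phi$ is convex, and it is a scale. For $e_\beta=z^\beta/\sqrt{\beta!}$, we have $\sum|e_\beta|^2=e^{|z|^2}\le\phi^Ce^{2\phi}$. If $g=\sum c_\beta e_\beta$ is as in (ii), then
\[
\sum c_\beta^2=\pi^{-r}\int|g|^2e^{-|z|^2}\le C\int(1+|z|)^{-2r-2}<\infty .
\]
Hence $(e_\beta)$ is a probe.

\paragraph{Size of the random links.} By (i), the series in \eqref{eq:random} converges almost surely in $L^2$ with weight $\phi^{-C}e^{-2\phi}(1+|z|)^{-2r-1}$. The mean value inequality then shows that $f_t\in\cF$. More precisely, for a vector $F$ of such links there is a nonrandom $C$ such that, almost surely, for all large $L$,
\begin{equation}\label{eq:upper}
|F|\le L^Ce^{\phi}\quad\text{on }\Omega_{L+3}.
\end{equation}

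\section{Proofs}

\subsection{Proofs in Section~\ref{sec:id}}

\subsubsection{Notations and Supporting Lemmas}

Until the end of the proof of Lemma~\ref{lem:generic}, $F$ consists of $T$ links of the form \eqref{eq:random}. Exponents in factors $L^C$ are nonrandom. They may depend on a parameter $B\ge1$, but not on $L\ge3$, on $\delta$, or on the points considered.

The first lemma shows that a probe can imitate any cubic polynomial at two given points.

\begin{lemma}\label{lem:peak}
Let $z,w\in\Omega$ satisfy $L-B\log L\le\phi\le L+2$. Let $p$ be a real polynomial of degree at most three, with coefficients bounded by one. Then there is $g=\sum c_je_j$, with real $c_j$ and $\|c\|\le L^Ce^{-L}$, such that $g(z)=p(z)$ and $g(w)=p(w)$.
\end{lemma}

\begin{proof}
Write $g^*(u)=\overline{g(\bar u)}$. By convexity there is a complex-affine $l$ with $\re l\le\phi$ on $\Omega$ and $l(z)=\phi(z)$. Put $P=e^l$. The functions $(P+P^*)/2$ and $(P-P^*)/(2i)$ are real and bounded by $e^\phi$. One of them, say $E_z$, has modulus at least $e^{\phi(z)}/2$ at $z$. Define $E_w$ likewise. For a suitable sign, $E=e^{-L}(E_z\pm E_w/4)$ satisfies
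\[
|E|\le2e^{\phi-L}\text{ on }\Omega,\qquad |E|\ge L^{-B}/8\text{ at }(z_0,z_1,z_2,z_3)=(z,w,\bar z,\bar w).
\]
The cubic $Q(s)=\{1-\prod_{k=0}^3(1-s/E(z_k))\}/s$ has coefficients bounded by $L^C$, and $Q(E(z_k))=1/E(z_k)$. So $H=p\,Q(E)$ is bounded by $L^C$ on $\Omega_{L+3}$, and $HE=p$ at the four points.

We now use Kergin interpolation \citep{Micchelli}. With $S_k$ the standard $k$-simplex, the cubic polynomial
\[
\Pi(u)=\sum_{k=0}^3\int_{S_k}D^kH(s_0z_0+\dots+s_kz_k)[u-z_0,\dots,u-z_{k-1}]\,ds_1\cdots ds_k
\]
agrees with $H$ at $z_0,\dots,z_3$. All derivatives here are evaluated in the convex set $\Omega_{L+2}$, so $|\Pi(u)|\le L^C(1+|u|)^3$. The real function $g=\{\Pi E+(\Pi E)^*\}/2$ equals $p$ at $z$ and $w$. It satisfies $|g|\le L^Ce^{-L}(1+|u|)^3e^\phi$, and (ii) of Definition~\ref{def:ae} finishes the proof.
\end{proof}

\paragraph{Charts.} We describe points and pairs of points by coordinates $x\in\C^m$. Each $x$ has \emph{nodes} in $\Omega$ and a functional $\lambda_x$.
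\begin{itemize}
\item In chart $0$, $m=r$, the only node is $x$, and $\lambda_x(g)=g(x)$.
\item In chart $i\in\{1,\dots,r\}$, $m=2r$ and $x=(\zeta,(v_j)_{j\ne i},\tau)\in\C^r\times\C^{r-1}\times\C$. Set $v_i=1$. The nodes are $z,w=\zeta\pm\sqrt\tau\,v$, and
\[
\lambda_x(g)=\frac12\int_{-1}^1Dg(\zeta+s\sqrt\tau\,v)v\,ds .
\]
This equals $\{g(z)-g(w)\}/(z_i-w_i)$ if $\tau\ne0$, and $Dg(\zeta)v$ if $\tau=0$. It is even in $\sqrt\tau$, and hence holomorphic in $x$.
\end{itemize}
Thus $F$ is an injective immersion if and only if $\lambda_x(F)\ne0$ at every point of the charts $i\ge1$ with all $|v_j|\le1$.

In any chart, let $D_L$ be the set of $x$ whose nodes satisfy $L-B\log L\le\phi\le L+2$ and for which all $|v_j|\le2$. Call $x$ \emph{central} if its nodes satisfy $L-B\log L+1\le\phi\le L+1$ and all $|v_j|\le1$. When a central $x$ moves by $\rho\le1$, its unordered nodes move by at most $L^C\sqrt\rho$. Hence there is $C_1$ such that, for every central $x$:
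\begin{enumerate}
\item[(C1)] $\B(x,L^{-C_1})\subseteq D_L$, and on this ball the values of $\phi$ at the nodes change by less than $1/2$;
\item[(C2)] if \eqref{eq:upper} holds, then $x'\mapsto\lambda_{x'}(F)$ is $L^{C_1}e^L$-Lipschitz on this ball.
\end{enumerate}
Property (C2) follows from Cauchy's estimates, since $|\lambda_{x'}(F)|\le L^Ce^L$ on $D_L$.

\begin{lemma}\label{lem:volume}
In any chart, let $\mathcal Z_L(\delta)=\{x\in D_L:|\lambda_x(F)|\le\delta e^L\}$. If $T\ge m$ and $0<\delta<1$, then
\[
\E\vol\mathcal Z_L(\delta)\le L^C\delta^{T+m-1/2}.
\]
\end{lemma}

\begin{proof}
We may discard the null sets $\{\tau=0\}$ and $\{\im x=0\}$. Each coordinate of $x$ is a fixed real polynomial in the numbers $\lambda_x(p)$, where $p$ ranges over monomials of degree at most three. This is clear in chart $0$. In chart $i$ it follows from
\[
\lambda_x(u_j)=v_j,\qquad\lambda_x(u_iu_j)=\zeta_j+\zeta_iv_j,\qquad\lambda_x(u_i^3)=3\zeta_i^2+\tau .
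\]
These numbers are bounded by $L^C$, so some monomial $p$ has $|\im\lambda_x(p)|\ge L^{-C}|\im x|$. Also $\lambda_x(p_1)=1$, where $p_1=1$ in chart $0$ and $p_1=u_i$ in chart $i$. Put $d=\min(1,|\im x|)$. A real combination $p_2$ of $p$ and $p_1$, with coefficients bounded by $L^C$, then has $\lambda_x(p_2)=\sqrt{-1}\,d$.

For a complex number $\xi$ of modulus one, the variance of $\re\{\xi\lambda_x(f_t)\}$ is $\sum_j(\re\{\xi\lambda_x(e_j)\})^2$. Apply Lemma~\ref{lem:peak} to rescaled $p_1$ and $p_2$, and use Cauchy--Schwarz. The standard deviation is then at least
\[
L^{-C}e^L\max(|\re\xi|,\,d\,|\im\xi|).
\]
So the planar Gaussian vector $\lambda_x(f_t)$ has principal standard deviations at least $L^{-C}e^L$ and $L^{-C}e^Ld$. Whatever its mean,
\[
\PP(|\lambda_x(f_t)|\le\delta e^L)\le L^C\delta\min(1,\delta/d).
\]
By independence and $T\ge m$, we get $\PP(x\in\mathcal Z_L(\delta))\le L^C\delta^T(\delta/d)^{m-1/2}$. Finally, $\int_{|x|\le L^C}d^{-(m-1/2)}\le L^{C'}$, because $\im x$ ranges over $\R^m$.
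\end{proof}

The last supporting lemma removes the noise. It uses the classical device of Appell polynomials.

\begin{lemma}\label{lem:deconv}
Let $\epsilon\in\R^T$ have an exponential moment. Let $(s_k)$ be either $(a_k)$ or $(k!^{-2})$, and put $X(y)=(s_{|\beta|}y^\beta)_\beta$. Then $\|X(y+\epsilon)\|$ has moments of all orders, locally bounded in $y$. Moreover, there is $C_0$ with the following property. If $G=\sum G_\beta y^\beta$ is real and $|G_\beta|\le MC_0^{-|\beta|}s_{|\beta|}$, then some $\theta\in\ell^2$ with $\|\theta\|\le CM$ satisfies
\[
\E\,\theta^\top X(y+\epsilon)=G(y)\qquad\text{for all }y\in\R^T .
\]
\end{lemma}

\begin{proof}
For both sequences, $s_k\le Ck!^{-2}$, and $k!s_k$ is eventually decreasing. The first fact gives
\[
\|X(y)\|\le C\sum_k(T|y|)^k/k!^2\le C\exp(2\sqrt{T|y|}),
\]
which proves the moment claim.

Near $t=0$, expand $1/\E e^{t^\top\epsilon}=\sum c_\alpha t^\alpha$, where $|c_\alpha|\le C^{|\alpha|+1}$. The polynomials
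\[
H_\beta(y)=\sum_{\alpha\le\beta}c_\alpha\frac{\beta!}{(\beta-\alpha)!}y^{\beta-\alpha}
\]
have generating function $e^{t^\top y}/\E e^{t^\top\epsilon}$. Hence $\E H_\beta(y+\epsilon)=y^\beta$. Write $H_\beta=\theta_\beta^\top X$. We have $\beta!/(\beta-\alpha)!\le|\beta|!/|\beta-\alpha|!$, and the second fact gives $|\beta|!s_{|\beta|}\le C|\beta-\alpha|!s_{|\beta-\alpha|}$. Therefore $\|\theta_\beta\|\le C^{|\beta|+1}/s_{|\beta|}$. For large $C_0$, the series $\theta=\sum G_\beta\theta_\beta$ converges in $\ell^2$ and has the required properties.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:generic}}

\begin{proof}
We first assume $T\ge2r$.

\textbf{Step I: Excluding near-zeros.} Fix $B$ and a chart. Put $\delta_L=L^{-J}$ with $J$ large. By Lemma~\ref{lem:volume}, Markov's inequality and Borel--Cantelli, almost surely for all large integers $L$,
\begin{equation}\label{eq:smallvol}
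\vol\mathcal Z_L(\delta_L)\le\delta_L^{T+m-3/4}.
\end{equation}
Suppose that a central $x$ has $|\lambda_x(F)|\le\delta_Le^L/2$. By (C1) and (C2), $\mathcal Z_L(\delta_L)$ contains a ball of radius $\delta_LL^{-C_1}/2$, whose volume is at least $L^{-C}\delta_L^{2m}$. If $T\ge m+1$ and $J$ is large, this contradicts \eqref{eq:smallvol}. So, almost surely for all large $L$,
\begin{equation}\label{eq:central}
T\ge m+1\quad\Longrightarrow\quad|\lambda_x(F)|\ge L^{-C}e^L\text{ for all central }x .
\end{equation}

\textbf{Step II: Pairs at different levels.} Since $T\ge r+1$, we may apply \eqref{eq:central} in chart $0$ with $B=1$. Thus $|F(z)|\ge L^{-C}e^L$ whenever $L\le\phi(z)\le L+1$. By \eqref{eq:upper}, we can now fix a nonrandom $B$ so large that $\phi(w)<L-B\log L+1$ implies $|F(w)|\le|F(z)|/2$.

Consider $z\ne w$ with $\max(\phi(z),\phi(w))\in[L,L+1]$. Either the pair is central in the chart $i$ that maximizes $|z_i-w_i|$, or, since $|z-w|\le L^C$,
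\begin{equation}\label{eq:pair}
|F(z)-F(w)|\ge L^{-C}e^L|z-w| .
\end{equation}

\textbf{Step III: Part (a).} Let $T\ge2r+1$. Then \eqref{eq:central} gives \eqref{eq:pair} for central pairs too, for all large $L$.

To treat bounded levels, fix any $L$. For this paragraph only, take $B$ so large that the lower bounds on $\phi$ are vacuous. A central zero of $\lambda_x(F)$ would give $\vol\mathcal Z_L(\delta)\ge c\delta^{2m}$ for all small $\delta$. But Lemma~\ref{lem:volume} and Fatou's lemma show that, almost surely, $\delta^{-2m}\vol\mathcal Z_L(\delta)$ has lower limit zero as $\delta\to0$. Hence $F$ is almost surely an injective immersion. It follows that $|F(z)-F(w)|\ge c_L|z-w|$ on each compact set $\Omega_L$. Together with \eqref{eq:pair}, this gives \eqref{eq:stable}, because $s^{-C}e^s$ is eventually increasing.

\textbf{Step IV: Self-intersections when $T=2r$.} Work on the probability-one event of Steps I and II. Suppose, for a contradiction, that $F$ is an injective immersion. On the domain $D\subseteq\C^{2r}$ of chart $1$, with $v$ unrestricted, the map $\Gamma(x)=\lambda_x(F)\in\C^{2r}$ then has no zero. Let $\mathcal O$ be a component of a nonempty set $\{|\Gamma|<\varrho\}$.

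The set $\mathcal O$ is not relatively compact in $D$. Otherwise $\Gamma:\mathcal O\to\B(0,\varrho)$ would be proper. A proper holomorphic map between domains of equal dimension is onto \citep[Section~15.1]{Rudin}, so $\Gamma$ would have a zero.

Let $M(x)$ be the larger value of $\phi$ at the nodes of $x$. On $\{M\le L\}$ we have $|\Gamma(x)|\ge c_L|v|$, because $F$ is an injective immersion. So if $M$ were bounded on $\mathcal O$, then $v$ would be bounded too, and $\mathcal O$ would be relatively compact. Hence $M$ is unbounded on $\mathcal O$.

The set $\mathcal O\setminus\{\tau=0\}$ is open, connected, and dense in $\mathcal O$. For every large $L$, it therefore contains a path from $\{M=L\}$ to $\{M=L+1\}$. Along this path,
\[
z\ne w\qquad\text{and}\qquad|F(z)-F(w)|\le\varrho|z-w| .
\]
The initial pair violates \eqref{eq:pair}, so it is a central point $x$ of some chart $i$. Follow the path in that chart. While it stays in $\B(x,L^{-C_1})$, we have $|z-w|\le2\sqrt r\,|z_i-w_i|$. The chart therefore remains valid, and $|\lambda_{x'}(F)|\le2\sqrt r\varrho$ at each point $x'$ of the path. By (C1), the path must leave the ball.

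So the part of the path in $\B(x,L^{-C_1}/2)$ contains the centers of at least $c/\delta_L$ disjoint balls of radius $\delta_LL^{-C_1}/2$. By (C2), these balls lie in $\mathcal Z_L(\delta_L)$ when $L$ is large. Thus $\vol\mathcal Z_L(\delta_L)\ge L^{-C}\delta_L^{2m-1}$, with $C$ independent of $J$. For large $J$ this contradicts \eqref{eq:smallvol}, whose right side is $\delta_L^{2m-3/4}$.

\textbf{Step V: Part (b).} By Step IV, $\lambda_x(F)$ almost surely has a zero in some chart $i\ge1$ when $T=2r$. The same follows for $T<2r$ by appending independent links. Given $F$, fix such a zero $x$. The function $u_i$ is a combination of the $e_j$, and $\lambda_x(u_i)=1$. Hence $\lambda_x(f_0)$ is a nonconstant Gaussian variable, and is almost surely nonzero. The event in (b) is a countable union of closed sets, so Fubini's theorem completes the proof.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:extend}}

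We use Theorem~4.4.2 of \citet{Hormander}. It states that if $\Xi$ is plurisubharmonic on $\C^T$ and $\eta$ is a $\bar\partial$-closed $(0,1)$-form with $\int|\eta|^2e^{-\Xi}<\infty$, then $\bar\partial u=\eta$ has a solution with
\begin{equation}\label{eq:hormander}
\int|u|^2e^{-\Xi}\jb y^{-4}\le\int|\eta|^2e^{-\Xi}.
\end{equation}

\begin{proof}
Constants here depend on $F$ but not on $g$. Fixing $w$ in \eqref{eq:stable} and using $F\in\cF^T$ gives
\begin{equation}\label{eq:size}
\phi^{-C}e^\phi\le\jb F\le\phi^Ce^\phi .
\end{equation}
So $F$ is proper, $S=F(\Omega)$ is closed, and $\phi\le\Lambda(F)^C$. Let $\delta(y)=\jb y\Lambda(y)^{-k}$. For large $k$, we have $\delta\le10^{-3}\jb y$ and $|\nabla\delta|\le10^{-3}$.

\textbf{Step I: Local inverses.} We claim that, for large $k$, every $y_0=F(z_0)$ has a holomorphic map $R:\B(y_0,100\delta(y_0))\to\Omega$ with two properties. First, $R(F(z))=z$ whenever $F(z)$ lies in this ball. Second, $F\circ R$ is $3$-Lipschitz.

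Let $s=\phi(z_0)^{-C}e^{\phi(z_0)}$ be the constant of \eqref{eq:stable} at $z_0$, so that $|DF(z_0)v|\ge s|v|$. By Cauchy's estimates, $\|DF-DF(z_0)\|\le s/2$ on a ball $\B(z_0,\rho)$ with $\rho=\phi(z_0)^{-C'}$. Let $\pi$ be the orthogonal projection onto the range of $DF(z_0)$. By the contraction principle, $\pi F$ is injective on this ball, and its image contains the ball of radius $s\rho/2$ about $\pi y_0$. Define
\[
R(y)=(\pi F)^{-1}(\pi y),\qquad|y-y_0|<s\rho/2 .
\]
If $|F(z)-y_0|<s\rho/2$, then \eqref{eq:stable} puts $z$ in $\B(z_0,\rho)$, so $R(F(z))=z$. The Lipschitz bound follows from $|DF\,v|\le3|\pi DF\,v|$ on $\B(z_0,\rho)$. Finally, \eqref{eq:size} gives $s\rho/2\ge\jb{y_0}\Lambda(y_0)^{-C}\ge100\delta(y_0)$ for large $k$.

\textbf{Step II: A smooth extension.} Choose a maximal family of points $y_j$ such that the balls $\B(y_j,\delta_j/10)$ are disjoint, where $\delta_j=\delta(y_j)$. The balls $\B(y_j,\delta_j/4)$ cover $\C^T$, and the balls $B_j=\B(y_j,\delta_j)$ have bounded overlap. Take a smooth partition of unity $\chi_j$, supported in $B_j$, with $|\nabla\chi_j|\le C/\delta_j$. Put
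\[
d(y)=\min\{1,\dist(y,S)/\delta(y)\},\qquad M(y)=4\jb y^2e^{2\Theta(y)} .
\]
If $\dist(y_j,S)\le4\delta_j$, take $R$ from Step I at a nearest point of $S$, and set
\[
G_j=g\circ R,\qquad\sigma_j(y)=\{y-F(R(y))\}/\delta_j .
\]
Otherwise set $G_j=0$ and $\sigma_j=1$. These maps are holomorphic on the doubled ball $2B_j$. In the first case, Step I gives $\dist(y,S)\le|y-F(R(y))|\le4\dist(y,S)$ there. In both cases, therefore,
\begin{equation}\label{eq:local}
G_j\circ F=g\text{ on }F^{-1}(2B_j),\qquad d/C\le|\sigma_j|\le Cd\text{ on }2B_j,\qquad\sup_{2B_j}|G_j|\le\inf_{B_j}M .
\end{equation}
In the first case, $(\pi y,\delta_j\sigma_j(y))\in\C^r\times\C^{T-r}$ are volume-preserving holomorphic coordinates. Hence
\begin{equation}\label{eq:integrable}
\int_{B_j}d^{\,2-2(T-r)}\le C\delta_j^{2T},\qquad d^{-2(T-r)}\text{ is not integrable near any point of }S .
\end{equation}

Let $\tilde G=\sum\chi_jG_j$, so that $\tilde G\circ F=g$ and $|\tilde G|\le M$. On $B_i\cap B_j$ we have $|G_i-G_j|\le CMd$. This is immediate if $d(y)\ge1/4$. Otherwise, $G_i-G_j$ vanishes at a nearest point of $S$, and we apply Cauchy's estimate on $\B(y,\delta(y)/2)$. On $B_i$, the form $\eta=\bar\partial\tilde G$ equals $\sum_j(G_j-G_i)\bar\partial\chi_j$. Thus
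\begin{equation}\label{eq:eta}
|\eta|\le CMd/\delta .
\end{equation}

\textbf{Step III: A weight that is singular on $S$.} For a large constant $C_*$, let
\[
\Psi(y)=\max_{j:\,y\in B_j}\big\{\log|\sigma_j(y)|-C_*|y-y_j|^2/\delta_j^2\big\}.
\]
By \eqref{eq:local}, $\Psi=\log d+O(1)$. Also by \eqref{eq:local}, a term with $|y-y_j|\ge3\delta_j/4$ is dominated by any term with $|y-y_i|<\delta_i/4$, once $C_*$ is large. So near each point, $\Psi$ is the maximum of a fixed finite set of terms.

Each $\log|\sigma_j|$ is plurisubharmonic. Hence $\Psi+\Phi$ is plurisubharmonic whenever $\Phi$ is smooth with complex Hessian at least $2C_*\delta^{-2}I$. For $p\ge2$, direct differentiation shows that the complex Hessian of $\Lambda^p$ is at least $p\Lambda^{p-2}(e^2+|y|^2)^{-1}I$. We may therefore take $\Phi=\Lambda^p$ with $p$ large. The function $\Theta$ is also plurisubharmonic, and so is
\[
\Xi=2(T-r)(\Psi+\Phi)+4\Theta .
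\]

\textbf{Step IV: Making the extension holomorphic.} By \eqref{eq:integrable} and \eqref{eq:eta},
\[
\int|\eta|^2e^{-\Xi}\le C\sum_j\int_{B_j}\jb y^4\delta^{-2}d^{\,2-2(T-r)}e^{-2\Phi}\le C,
\]
because $e^{-\Phi}$ decays faster than every power of $\jb y$. Let $u$ be as in \eqref{eq:hormander}. Then $G=\tilde G-u$ is entire, so $u$ is smooth. By \eqref{eq:integrable}, the left side of \eqref{eq:hormander} can be finite only if $u=0$ on $S$. Hence $G\circ F=g$.

Since $\Psi\le C$ and $|\tilde G|\le M$, we have $\int|G|^2e^{-C\Phi-4\Theta}\le C$. The mean value inequality on unit balls gives the stated bound. Replacing $G$ by $(G+G^*)/2$ makes it real.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:bridge}}

\begin{proof}
(a) By \eqref{eq:size}, $|f_0|\le C\jb{F_\pre}^2$. Lemma~\ref{lem:extend} with $\Theta=0$ gives $f_0=G\circ F_\pre$, where $|G|\le C\exp(\Lambda^p)$ for some $p\ge1$. For $|\beta|=k\ge1$, Cauchy's estimate on the polydisc of radius $\exp(k^{1/p})$ gives
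\[
|G_\beta|\le\exp(Ck-k^{1+1/p}).
\]
Since $w_k=o(k^{1/p})$, this is at most $MC_0^{-k}a_k$ for some $M$. Now apply Lemma~\ref{lem:deconv} at $y=F_\pre(U)$.

(b) By \eqref{eq:size}, $|g|\le C\|g\|_\cG\exp(\jb{F_\post}^{1/3})$. Lemma~\ref{lem:extend} gives $g=G\circ F_\post$, where $|G|\le C\|g\|_\cG\exp(C\jb y^{1/3})$. Cauchy's estimate at radius $k^3$ gives $|G_\beta|\le\|g\|_\cG C^kk^{-3k}$ for $|\beta|=k\ge1$. This is at most $C\|g\|_\cG C_0^{-k}k!^{-2}$, so Lemma~\ref{lem:deconv} applies again. The vectors $\theta^*$ and $\alpha_g$ do not depend on the law of $(U,A)$.

(c) Let $\Delta(U)=\E[\theta^\top W\mid U]-f_0(U)$, a bounded function. Given $U$, the variables $A$, $(W,Y_0(0))$ and $Z$ are independent. Hence
\[
K\theta-b=\E\big[(1-A)\,\E[Z\mid U]\,\Delta(U)\big].
\]
This vanishes if $\Delta=0$. Conversely, suppose that it vanishes. All polynomials belong to $\cG$, so (b) gives $\E[(1-A)p(U)\Delta(U)]=0$ for every polynomial $p$. Polynomials are dense in $L^2$ of a compactly supported measure. Thus $\Delta(U)=0$ among controls, and by positivity almost surely.

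(d) Let $h$ be an outcome bridge. Then $h$ is square-integrable under $\mathcal N(y_0,I)$ for some $y_0$. The formula
\[
G(y_0+y)=\E\big[h(y_0+\epsilon_\pre)\exp(y^\top\epsilon_\pre-y^\top y/2)\big]
\]
defines an entire function that equals $\E h(\,\cdot+\epsilon_\pre)$ on $\R^{T_0}$. The holomorphic function $G\circ F_\pre-f_0$ vanishes on a subset of $\R^r$ of positive measure, and hence on $\Omega$. The functional $\lambda$ of Lemma~\ref{lem:generic}(b) annihilates $G\circ F_\pre$ but not $f_0$. This is a contradiction.
\end{proof}

\subsection{Proofs in Section~\ref{sec:est}}

For Theorems~\ref{thm:rootn} and~\ref{thm:any}, Lemma~\ref{lem:generic}(a) lets us assume that $F_\pre$ and $F_\post$ are stable embeddings. The features have finite moments, so $\hat K-K$, $\hat b-b$ and $\hat\mu-\mu$ are $O_p(n^{-1/2})$ in Hilbert--Schmidt or $\ell^2$ norm. The first objective in \eqref{eq:gmm} is therefore $O_p(1/n)$ at $\theta^*$, and hence at $\hat\theta$. It follows that
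\begin{equation}\label{eq:theta}
\|\hat\theta\|=O_p(1),\qquad\|K\hat\theta-b\|=O_p(n^{-1/2}).
\end{equation}
These bounds come from Markov's inequality. They are uniform over laws of $(U,A)$ with $U$ in a fixed compact set.

We also need a polynomial inequality. Suppose that a measure $\nu$ dominates a positive multiple of Lebesgue measure on a ball in $\R^r$. Expanding in tensor Legendre polynomials on a cube inside the ball gives
\begin{equation}\label{eq:legendre}
|p(z)|\le C^m(1+|z|)^m\|p\|_{L^2(\nu)},\qquad z\in\C^r,
\end{equation}
for every polynomial $p$ of degree at most $m$, where $m\ge1$.

\subsubsection{Proof of Theorem~\ref{thm:rootn}}

\begin{proof}
\textbf{Step I: The minimal dual solution.} By Theorem~\ref{thm:bridge}(b),
\[
K^\top\alpha_\omega=\E[(1-A)\omega(U)W]=\mu .
\]
Let $\alpha^*$ be the projection of $\alpha_\omega$ onto the closure of the range of $K$. Then $K^\top\alpha^*=\mu$ and $\|\alpha^*\|\le C\|\omega\|_\cG$. Comparing the second objective in \eqref{eq:gmm} at $\hat\alpha$ and at $\alpha^*$ gives
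\[
\|\hat\alpha\|^2\le\|\alpha^*\|^2+O_p(n^{-1/2}),\qquad\|K^\top(\hat\alpha-\alpha^*)\|=o_p(1).
\]
So $(\hat\alpha-\alpha^*)^\top Kv=o_p(1)$ for each fixed $v$. By approximation, $(\hat\alpha-\alpha^*)^\top\alpha^*=o_p(1)$. Therefore
\[
\|\hat\alpha-\alpha^*\|^2=\|\hat\alpha\|^2-\|\alpha^*\|^2-2(\hat\alpha-\alpha^*)^\top\alpha^*\le o_p(1).
\]

\textbf{Step II: The rate.} Condition on the first half of the sample. We have $\gamma^*\E A=\mu^\top\theta^*=\alpha^{*\top}b$, and so
\[
\E\psi(\gamma^*)=\mu^\top\hat\theta-\gamma^*\E A+\hat\alpha^\top(b-K\hat\theta)=(\alpha^*-\hat\alpha)^\top(K\hat\theta-b).
\]
By \eqref{eq:theta} and Step I, this is $o_p(n^{-1/2})$ at each law. It is $O_p(n^{-1/2})$ uniformly over the stated class. The conditional fourth moment of $\psi(\gamma^*)$ is uniformly $O_p(1)$. The rate now follows from $\hat\gamma-\gamma^*=\hat\E_2\psi(\gamma^*)/\hat\E_2A$.

\textbf{Step III: Normality.} Conditioning further on $(U,A,\epsilon_\pre,\epsilon_\post)$ gives
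\[
\Var\psi(\gamma^*)\ge\E[(1-A)(\hat\alpha^\top Z)^2]\cdot\E\Var(\epsilon_0\mid\epsilon_\pre).
\]
The coordinate $\beta=0$ of $W$ equals one. So Step I implies $\E[(1-A)\hat\alpha^\top Z]\to\E A>0$ in probability. The conditional variance is therefore bounded away from zero with probability tending to one. The Berry--Esseen theorem, applied conditionally, gives asymptotic normality after standardization by this variance. Chebyshev's inequality and $\hat\gamma-\gamma^*=o_p(1)$ show that $\hat\E_2\psi(\hat\gamma)^2/\Var\psi(\gamma^*)\to1$ in probability.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:any}}

\begin{proof}
Let $v=\hat\theta-\theta^*$. By \eqref{eq:theta}, $\|v\|=O_p(1)$ and $\|Kv\|=O_p(N^{-1/2})$. Also
\[
(\hat\gamma_{\rm pl}-\gamma^*)\,\hat\E_1A=\mu^\top v+O_p(N^{-1/2}),
\]
so it suffices to bound $\mu^\top v$. Treat $v$ as fixed, and let $X$ be the feature map of $W$. The function $\Delta(z)=v^\top\E X(F_\pre(z)+\epsilon_\pre)$ is entire, and $\mu^\top v=\E[A\Delta(U)]$.

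\textbf{Step I: Approximating $\Delta$.} For complex $y$, we have $\E|y+\epsilon_\pre|^k\le\{C(k+1)\jb y\}^k$. For $|z|\le R$ with $R\ge2$, we have $\jb{F_\pre(z)}\le\exp(R^C)$. Therefore
\[
|\Delta(z)|\le\|v\|\sum_{k\ge0}\exp\big[k\{R^C+\log(k+1)-w_k\}\big].
\]
The terms with $k\ge\exp(C'\log^2R)$ are at most $e^{-k}$. So the sum is at most $\exp\{\exp(C_2\log^2R)\}$. For large $m$, choose $R$ with $C_2\log^2R=\log m$, so that $|\Delta|\le\|v\|e^m$ on $\B(0,R)$. By Cauchy's estimates, the Taylor polynomial $\Delta_m$ of degree $m$ satisfies
\[
|\Delta-\Delta_m|\le\|v\|\exp(-cm\sqrt{\log m})\quad\text{on the support of }U .
\]

\textbf{Step II: Balancing polynomials.} There is a real polynomial $p_m$ of degree at most $m$ such that
\[
\E[(1-A)p_m(U)p(U)]=\E[Ap(U)]
\]
for every polynomial $p$ of degree at most $m$. By \eqref{eq:legendre}, applied to the law of $U$ given $A=0$, its $L^2$ norm is at most $C^m$. A second application gives $|p_m(z)|\le C^m(1+|z|)^m\le\phi(z)^{Cm}$. Thus, for large $m$,
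\[
\|p_m\|_\cG\le\sup_{s\ge2}s^{Cm}\exp(-e^{s/4})\le(\log m)^{C'm}.
\]

\textbf{Step III: Combining.} Theorem~\ref{thm:bridge}(b) gives $\E[(1-A)p_m(U)\Delta(U)]=\alpha_{p_m}^\top Kv$. Apply Step II to $p=\Delta_m$ and use Step I. This yields
\[
|\mu^\top v|\le(\log m)^{Cm}\|Kv\|+C^m\exp(-cm\sqrt{\log m})\|v\| .
\]
Take $m=\lceil\log N/(\log\log N)^{1/3}\rceil$. The first coefficient is $N^{o(1)}$, and the second decays faster than every power of $N$. No constant depends on the law of $U$ given $A=1$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Write $F=F_\pre$. Take $\lambda$ from Lemma~\ref{lem:generic}(b), rescaled so that $\lambda(f_0)=1$. By translating $Y_\pre$, we may assume that $\int F\,d\nu=0$. Let $\mathcal H$ be the complex $L^2$ space of the standard normal law on $\R^{T_0}$, and put
\[
\ell_z(y)=\exp\{F(z)^\top y-F(z)^\top F(z)/2\}.
\]
The map $z\mapsto\ell_z\in\mathcal H$ is a holomorphic function of $F(z)$. Hence $\lambda(\ell)=0$, and also $\lambda(1)=0$.

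We compare $\omega=1$ with $\omega=1+p$, where $p$ is real, $\int p\,d\nu=0$, and $|p|\le1/2$ on the support of $\nu$. The targets differ by $\int pf_0\,d\nu$. The observed laws differ only in the distribution of $Y_\pre$ among the treated. By Jensen's inequality, $\int\ell_u(y)\,d\nu(u)\ge\exp(-\int|F|^2d\nu/2)$ for all $y$. So the chi-squared divergence for one unit is at most
\[
\chi(p)=C_3\Big\|\int p\,\ell\,d\nu\Big\|_{\mathcal H}^2 .
\]
If $N\chi(p)\le1/2$, the two sample laws are within total variation distance $\frac12(e^{1/2}-1)^{1/2}<\frac12$. By Le Cam's two-point argument, every estimator then errs by at least $\frac12|\int pf_0\,d\nu|$, with probability at least $1/4$, under one of the two laws.

(a) We use the duality argument of \citet{vdV}. Suppose that
\[
\Big|\int pf_0\,d\nu\Big|\le C\Big\|\int p\,\ell\,d\nu\Big\|_{\mathcal H}
\]
for all real polynomials $p$ with mean zero. By the Riesz theorem, there is a real $h\in\mathcal H$ such that $u\mapsto\langle\ell_u,h\rangle_{\mathcal H}-f_0(u)$ is orthogonal in $L^2(\nu)$ to all these polynomials. This function is then constant on the support of $\nu$, and by analyticity on $\Omega$. Applying $\lambda$ gives $\lambda(f_0)=0$, a contradiction.

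So for each $M$, some mean-zero polynomial $p$ has $\int pf_0\,d\nu=2M$ and $\chi(p)\le1/2$. Since $\|1\|_\cG<1$, both $\omega=1$ and $\omega=1+p/\sqrt N$ define laws in $\cP_{\rm an}$ for large $N$. This proves (a).

(b) Let $p_m$ be the complex polynomial of degree at most $m$ such that $\int p_mp\,d\nu=\lambda(p)$ for every polynomial $p$ of degree at most $m$. Then $\int p_m\,d\nu=0$. By \eqref{eq:legendre} and Cauchy's estimates, $|\lambda(p)|\le C^m\|p\|_{L^2(\nu)}$. Another use of \eqref{eq:legendre} gives $|p_m|\le C_4^m$ on the support of $\nu$, for some $C_4>1$.

Let $g$ be entire, with values in $\C$ or $\mathcal H$, and let $g_m$ be its Taylor polynomial of degree $m$. On compact sets, $g-g_m=O(R^{-m})$ for every $R$. Therefore
\[
\int p_mg\,d\nu-\lambda(g)=\int p_m(g-g_m)\,d\nu-\lambda(g-g_m)=O(R^{-m})\quad\text{for every }R .
\]
Apply this to $g=f_0$ and to $g=\ell$, and put $p=\frac12C_4^{-m}\re p_m$. Both $f_0$ and $\ell$ are real at real points. Hence
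\[
\int pf_0\,d\nu=\tfrac12C_4^{-m}(1+o(1)),\qquad\chi(p)=O(R^{-m})\quad\text{for every }R .
\]
Take $m=\lfloor\eta\log N/(2\log C_4)\rfloor$. Then $N\chi(p)\to0$, while the targets differ by at least $2N^{-\eta}$ for large $N$. This proves (b).
\end{proof}

\end{document}
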